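\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand\bR{\mathbb R}
\newcommand\bN{\mathbb N}
\newcommand\bZ{\mathbb Z}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title[An Elementary Counterexample to the Subgroup Theorem]
{An Elementary Counterexample\\ to the Subgroup Theorem\\
for the Covering Dimension\\ of Topological Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short direct proof is given of Sipacheva's theorem that a closed subgroup of a strongly
zero-dimensional Abelian topological group may have positive covering dimension. The ambient
group is a product of countable discrete Boolean groups.
\end{abstract}

\maketitle

Can the covering dimension\footnote{We write $\dim_0 X\le n$ if every finite cozero cover of $X$ is
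refined by a finite cozero cover in which no point belongs to more than $n+1$ sets. Replacing cozero
sets by open sets, we get the definition of $\dim X\le n$. \emph{Strong zero-dimensionality} means
that $\dim_0X=0$, and \emph{zero-dimensionality} means that there is a base of clopen sets.}
$\dim_0$ increase when we pass from a topological group to a subgroup? This question is due to
Shakhmatov \cite[Problem~2.1]{Sh}. No increase is possible if the subgroup is $\bR$-factorizable
\cite[Theorem~2.7]{Tk}, but Sipacheva \cite{S23} found a strongly zero-dimensional Abelian group $G$
with a closed subgroup $H$ for which $\dim_0H>0$, and in \cite{S25} she gave a Boolean version of the
example. Both proofs start from a refinement of Przymusi\'nski's transfinite construction \cite{Prz}
of strongly zero-dimensional Lindel\"of spaces whose product has positive dimension. They then pass
to free Abelian or free Boolean topological groups by means of a retraction theorem from \cite{GRS}
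and embed these groups as closed subgroups in products of second countable groups.

Here we define $H$ by linear equations in a product of countable discrete groups and check directly
that two disjoint zero sets in $H$ cannot be separated by a clopen set. Neither free topological
groups nor transfinite recursion is needed. The proof quotes one classical fact, which is also used
in \cite{S23,S25}: \emph{every product of zero-dimensional second countable spaces is strongly
zero-dimensional} \cite[Theorem~3]{Morita}. (A continuous real function on such a product depends on
countably many coordinates, so that any finite cozero cover comes from a second countable
subproduct.) The subgroups in \cite{S23,S25} also split into products of two Lindel\"of groups, which
is important for the product problems solved there; we make no such claim for ours.

Two ideas are borrowed. The map $r$ in Lemma~\ref{l2} is a concrete form of the retraction of a
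Boolean group onto its set of generators due to Gartside, Reznichenko, and Sipacheva \cite{GRS} (see
also \cite{Rez}). Ruling out a clopen set by a convergent sequence which meets both the set and its
complement is a familiar device; cf.\ the examples of Terasawa \cite{Ter} and Mysior \cite{Mys}.

\medskip

Let $T$ be the countable tree of all finite sequences of integers $s=(s_1,\dots,s_n)$, $n\ge0$, such
that $0\le s_i\le 2i$ for $i\le n$ and $s_i$ is odd for $i<n$. A node $s\in T$ is a \emph{leaf} if it
ends with an even number; all other nodes, including the root $\varnothing$, are \emph{inner}. An
inner node $s$ of length $n-1$ has the children
$$
(s,0),\ (s,1),\ \dots,\ (s,2n),
$$
among which leaves alternate with inner nodes. A \emph{branch} is an infinite sequence
$x=(x_1,x_2,\dots)$ of odd integers with $0<x_i<2i$. We denote the set of branches by $B$ and write
$x|n$ for $(x_1,\dots,x_n)$. By a \emph{path} we mean a leaf or a branch.

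We assign a number $\lambda(p)\in[0,1]$ to every path $p$. For a leaf $s$ of length $n$, let
$\lambda(s)=s_n/(2n)$. For a branch $x$, fix an infinite set $N_x\subset\bN=\{1,2,\dots\}$ along which
$x_n/(2n)$ converges, and let $\lambda(x)$ be the limit. The two leaves adjacent to $x|n$,
$$
l_n^\pm(x)=(x_1,\dots,x_{n-1},x_n\pm1),
$$
then satisfy the condition
\begin{equation}\label{e1}
\lambda(l_n^\pm(x))\to\lambda(x)\qquad\text{as } n\to\infty,\ n\in N_x.
\end{equation}
Let $A_x$ consist of all nodes which turn off the branch $x$, except for the leaves in \eqref{e1}:
$$
A_x=\{(x_1,\dots,x_{n-1},k): n\in\bN,\ 0\le k\le 2n,\ k\ne x_n\}\setminus\{l_n^\pm(x):n\in N_x\}.
$$

Let $D_x$ be the countable discrete group of finitely supported functions from $A_x$ to
$\bZ_2=\{0,1\}$. We put
$$
G=\bZ_2^T\times\prod_{x\in B}D_x
$$
and define $H$ as the set of all $(h,(h_x)_{x\in B})\in G$ such that
\begin{align}
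h(s)&=\sum_{t\text{ is a child of }s}h(t) &&\text{for every inner node } s,\label{e2}\\
h_x(s)&=h(s) &&\text{for all } x\in B \text{ and } s\in A_x.\label{e3}
\end{align}
Both sides of each equation are continuous homomorphisms $G\to\bZ_2$, so $H$ is a closed subgroup
of~$G$. By \eqref{e3}, we may regard $H$ as the group of those functions $h\colon T\to\bZ_2$ which
satisfy \eqref{e2} and have finite support on every $A_x$. A basic neighborhood of $h$ consists of all
$h'\in H$ agreeing with $h$ at finitely many given nodes and on finitely many given sets~$A_x$.

For a path $p$, let $\chi_p\colon T\to\bZ_2$ be the indicator function of the set of its finite
initial segments (a leaf counts as an initial segment of itself).

\begin{lemma}\label{l1}
All functions $\chi_p$ belong to $H$. For every branch $x$, both sequences
$(\chi_{l_n^+(x)})_{n\in N_x}$ and $(\chi_{l_n^-(x)})_{n\in N_x}$ converge to $\chi_x$ in $H$.
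\end{lemma}

\begin{proof}
If an inner node is an initial segment of $p$, then so is exactly one of its children, and otherwise
none of them is. This gives \eqref{e2}. For any $y\in B$, only the shortest initial segment of $p$
which disagrees with $y$ can lie in $A_y$. Thus, $\chi_p\in H$.

Fix a sign, and let $n\in N_x$. The functions $\chi_{l_n^\pm(x)}$ and $\chi_x$ differ precisely on the
set
$$
E_n=\{l_n^\pm(x)\}\cup\{x|m:m\ge n\},
$$
which is disjoint from $A_x$. The nodes in $E_n$ have length at least $n$, so any given node is outside
$E_n$ for large $n$. Finally, let $y\in B\setminus\{x\}$. The nodes in $E_n$ begin with $x|(n-1)$,
while the nodes of length at least $n$ in $A_y$ begin with $y|(n-1)$. Hence $E_n\cap A_y=\varnothing$
for large~$n$.
\end{proof}

\begin{lemma}\label{l2}
There is a continuous function $f\colon H\to[0,1]$ such that $f(\chi_p)=\lambda(p)$ for every
path~$p$.
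\end{lemma}

\begin{proof}
On the clopen set $\{h\in H:h(\varnothing)=0\}$ we put $f=0$. Suppose that $h(\varnothing)=1$. By
\eqref{e2}, every inner node at which $h$ equals 1 has a child at which $h$ equals~1. Start at the
root and keep moving to the first such child, stopping if a leaf is reached. This traces a path $r(h)$,
and $h$ equals 1 at all its initial segments. Put $f(h)=\lambda(r(h))$. Since $r(\chi_p)=p$, only
continuity needs to be checked.

The first $m$ moves are determined by the values of $h$ at the finitely many nodes of length at
most~$m$. In particular, if $r(h)$ is a leaf, then $f$ is constant near~$h$.

Suppose that $r(h)$ is a branch $x$, and let $\varepsilon>0$. Choose $m$ so large that $h$ vanishes at
all nodes of $A_x$ longer than $m$ and, using \eqref{e1}, that
$|\lambda(l_n^\pm(x))-\lambda(x)|<\varepsilon$ for all $n>m$ in $N_x$. Let $h'\in H$ agree with $h$ on
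$A_x$ and at all nodes of length at most~$m$. If $r(h')=x$, then $f(h')=f(h)$. Otherwise, let $t$ be
the shortest initial segment of $r(h')$ which disagrees with $x$. Its length $n$ exceeds $m$, and
$h'(t)=1$; therefore, $t\notin A_x$. By the definition of $A_x$, this means that $n\in N_x$ and $t$ is
one of the leaves $l_n^\pm(x)$. So $r(h')=t$ and $|f(h')-f(h)|<\varepsilon$.
\end{proof}

\begin{theorem}\label{t1}
The Abelian topological group $G$ is strongly zero-dimensional, and its closed subgroup $H$ satisfies
$\dim_0H>0$ and $\dim H>0$.
\end{theorem}

\begin{proof}
Being a product of countable discrete spaces, $G$ is strongly zero-dimensional. Suppose that
$\dim_0H=0$ or $\dim H=0$. Then the cozero cover $\{f<1\}$, $\{f>0\}$ of $H$ has a finite disjoint open
refinement. The union $U$ of those of its members which lie in $\{f<1\}$ is a clopen set containing
$f^{-1}(0)$ and disjoint from $f^{-1}(1)$.

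For every inner node $s$ of length $n-1$, Lemma~\ref{l2} gives $\chi_{(s,0)}\in U$ and
$\chi_{(s,2n)}\notin U$. Hence there is an odd $k$ between $0$ and $2n$ for which
$\chi_{(s,k-1)}\in U$ and $\chi_{(s,k+1)}\notin U$. The node $(s,k)$ is again inner. Starting at the
root and repeating this step, we obtain a branch $x$ such that
$$
\chi_{l_n^-(x)}\in U\quad\text{and}\quad\chi_{l_n^+(x)}\notin U\qquad\text{for all } n\in\bN.
$$
By Lemma~\ref{l1}, the point $\chi_x$ lies in the closures of both $U$ and $H\setminus U$. This is
impossible, since $U$ is clopen.
\end{proof}

\begin{remark*}
Like the group in \cite{S23}, our $G$ is $\bR$-factorizable: each continuous real function on it
factors through the projection onto a countable subproduct. In addition, $G$ is Boolean, and its
topology is linear, i.e., open subgroups form a base at zero. The final remark of \cite{S25} gives an
example with these two additional properties and leaves open whether the subgroup in such an example
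can be closed. Theorem~\ref{t1} shows that it can.
\end{remark*}

To finish, we show that the same construction, with a cube in place of the interval, gives the largest
possible gap between the dimensions. For this we need Lebesgue's covering theorem
\cite[Chapter~IV]{HW}: if a $d$-dimensional cube is covered by finitely many closed sets none of which
meets two opposite faces, then some $d+1$ of these sets have a common point.

\begin{theorem}\label{t2}
Some product of countable discrete Boolean groups has a closed subgroup whose dimension $\dim_0$ is
infinite.
\end{theorem}

\begin{proof}
Fix $d\in\bN$. In the definitions of nodes and branches, let the $i$th term be a vector in
$\{0,\dots,2i\}^d$ whose coordinates are all even or all odd, and call it even or odd accordingly.
Order the children of each inner node lexicographically. The formulas for $\lambda$ now give points of
$[0,1]^d$, and the two leaves $l_n^\pm(x)$ are replaced by the $2^d$ leaves
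$l_n^e(x)=(x_1,\dots,x_{n-1},x_n+e)$, where $e\in\{-1,1\}^d$. The proofs of Lemmas~\ref{l1}
and~\ref{l2} apply unchanged. We obtain a closed subgroup $H_d$ of a product $G_d$ of countable discrete
Boolean groups and a continuous map $f\colon H_d\to[0,1]^d$ with $f(\chi_p)=\lambda(p)$.

Suppose that $\dim_0H_d<d$. The sets $f^{-1}(W_1\times\dots\times W_d)$, where each $W_i$ is $[0,1)$ or
$(0,1]$, form a cozero cover of $H_d$. Refine it by a finite cover by sets $\{g_j>0\}$, with $g_j\ge0$
continuous, in which each point belongs to at most $d$ sets. The closed sets
$F_j=\{g_j=\max_i g_i\}\subset\{g_j>0\}$ still cover $H_d$. Give each leaf $t$ a color $j$ such that
$\chi_t\in F_j$.

Let $s$ be an inner node of length $n-1$. For each even $v\in\{0,\dots,2n\}^d$, give the color of the
leaf $(s,v)$ to the box $Q_v=\{u\in[0,2n]^d:\|u-v\|_\infty\le1\}$. These boxes cover the cube
$[0,2n]^d$, and $Q_v$ meets a face only if $v$ lies on it. Since no $f(F_j)$ meets two opposite faces
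of $[0,1]^d$, no color appears on two opposite faces of $[0,2n]^d$. By Lebesgue's theorem, some point
$u$ lies in boxes of $d+1$ colors. Take an odd $w\in\{0,\dots,2n\}^d$ with $\|u-w\|_\infty\le1$. If
$u\in Q_v$, then the coordinates of $v-w$ are odd and at most 2 in absolute value, so
$v-w\in\{-1,1\}^d$. Thus, the leaves $(s,w+e)$ carry at least $d+1$ colors.

Passing to $(s,w)$ and repeating, we get a branch $x$ such that, for each $n$, the leaves $l_n^e(x)$
carry at least $d+1$ colors. The same $d+1$ colors occur for infinitely many $n\in N_x$. By
Lemma~\ref{l1}, the point $\chi_x$ then belongs to $d+1$ of the closed sets $F_j$, a contradiction.
Hence $\dim_0H_d\ge d$.

The closed subgroup $\prod_dH_d$ of $\prod_dG_d$ retracts onto a copy of each $H_d$. The dimension
$\dim_0$ of a retract does not exceed that of the whole space (pull a cover back, refine it, and
restrict the refinement). Therefore, $\dim_0\prod_dH_d=\infty$.
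\end{proof}

\end{document}
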